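\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dprod}[2]{\langle#1,#2\rangle}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\CS}{\mathcal C_\Lambda}
\newcommand{\eins}{\mathbf 1}

\begin{document}

\title[Disjoint shadows and kernel expansions]{Disjoint shadows and Cauchy kernel expansions in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 30H10; Secondary 42C15, 30E10}
\keywords{Hardy spaces, Cauchy kernels, representing systems, non-tangential density, Vitali covering}

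\begin{abstract}
  Haak recently proved that the Cauchy kernels at a countable set
  $\Lambda\subset\DD$, with coefficients in his shadow space, represent all
  of $H^p$, $1<p<\infty$, exactly when $\Lambda$ is non-tangentially dense
  almost everywhere. We give a short direct proof. The coefficients are built
  from integrals over pairwise disjoint shadows, so that H\"older's inequality
  controls their norm, with the optimal constant. The proof also shows that
  density is necessary for unconditional expansions with arbitrary
  coefficients. An explicit spiral gives an example of upper density zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be Lebesgue measure of total mass one on the boundary $\TT$ of the
unit disc $\DD$. We fix $1<p<\infty$ with conjugate exponent $q$, identify
functions in the Hardy spaces with their boundary values, and write
\[
  \dprod{f}{g}=\int_\TT f\,\overline g\,dm,
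  \qquad
  k_\lambda(z)=\frac1{1-\overline\lambda z}\quad(\lambda\in\DD).
\]
Thus $\dprod{k_\lambda}{g}=\overline{g(\lambda)}$ for $g\in H^q$. Given a
sequence $\Lambda\subset\DD$, the kernels $(k_\lambda)_{\lambda\in\Lambda}$
are called a \emph{representing system} for $H^p$ if each $f\in H^p$ is the
sum of a norm convergent series $\sum_{\lambda\in\Lambda}c_\lambda k_\lambda$.
The system is \emph{unconditionally representing} if the series can always be
chosen to converge in every order.

\medskip

\noindent Answering a question of Fricain--Khoi--Lef\`evre \cite{FKL},
Speransky--Terekhin \cite{ST} found such a system for $H^2$.
Baranov--Batenev \cite{BB} gave an elementary construction for $H^p$ and asked
whether $\Lambda$ can have upper density zero. Haak \cite{Haak} showed that it
can. He attached to $\Lambda$ a coefficient space $\CS$, defined by the
shadows that its points cast on $\TT$, and proved that
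$c\mapsto\sum c_\lambda k_\lambda$ maps $\CS$ onto $H^p$ precisely when
$\Lambda$ is non-tangentially dense almost everywhere
\cite[Theorem~3.4]{Haak}. The same geometric condition governs the results of
Brown--Shields--Zeller \cite{BSZ} on bounded analytic functions, of Bonsall
\cite{Bonsall} on sums of Poisson kernels, and of Thomas \cite{Thomas} on
sampling in $H^p$. For a different coefficient space, an $\ell^1$-sum of
$\ell^p$-blocks, Batenev \cite{Batenev} has recently obtained a
characterization in terms of Carleson subsequences.

\medskip

\noindent The proof in \cite{Haak} first establishes a representation theorem
for Pettis integrals over Banach function spaces. This is applied to a
mixed-norm space on a subset of $\TT\times\Lambda$, whose K\"othe dual is
handled by Thomas's theorem. Finally, a quotient of the mixed-norm space is
identified with $\CS$ by means of the Hardy--Littlewood maximal operator. Our
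proof (Theorem~\ref{thm:main}) needs none of these steps. We select small,
\emph{pairwise disjoint} shadows $I_\lambda$ that nearly fill $\TT$, and put
\[
  c_\lambda=\int_{I_\lambda}f\,dm .
\]
Then $\norm{c}_{\CS}\le\norm{f}_p$ by H\"older's inequality, and each Taylor
coefficient of $\sum c_\lambda k_\lambda$ is close to that of $f$. This is
enough for surjectivity.

\medskip

\noindent Several ingredients are borrowed. Discretizing the Cauchy integral
and iterating on the error is the method of \cite{BB}. Weakly convergent
quadratures, together with Mazur's theorem, occur in
\cite[Section~5]{Haak} as a tool for approximation. There the coefficients
are sampled values, the shadows overlap, and the estimates use two maximal
theorems. Our boundedness estimate is the one in \cite{Haak}, and the test
function in the converse is that of \cite{BSZ,Thomas}. The simplification
comes from using disjoint shadows and working in $\CS$ throughout. It also
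yields two additions to Haak's theorem: the best constant in the coefficient
estimate, and the necessity of density for \emph{every} unconditionally
representing system.

\section{Functional analytic tools}

We pass from approximations to exact representations by the usual iteration
from the proof of the open mapping theorem.

\begin{lemma}[Successive approximation]\label{lem:iteration}
  Let $S:Z\to X$ be a bounded operator between Banach spaces. Suppose that
  every $x\in X$ is the weak limit of a sequence $(Sz_n)$ with
  $\norm{z_n}\le\norm{x}$. Then $S$ is onto, and
  $\inf\{\norm{z}: Sz=x\}\le\norm{x}$ for all $x\in X$.
\end{lemma}

\begin{proof}
  Fix $0<\theta<1$. Since convex sets have the same weak and norm closures
  (Mazur), each $x$ admits $b\in Z$ with $\norm{b}\le\norm{x}$ and
  $\norm{x-Sb}\le\theta\norm{x}$. Call this vector $b_0$, repeat with
  $x-Sb_0$ to get $b_1$, and so on. Then $\norm{b_j}\le\theta^j\norm{x}$, and
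  $z=\sum_j b_j$ satisfies $Sz=x$ and $\norm{z}\le\norm{x}/(1-\theta)$.
\end{proof}

Besides the uniform boundedness principle and Fatou's theorem on Poisson
integrals, we use three textbook facts. For $A>1$ and $\zeta\in\TT$, let
$\Gamma_A(\zeta)=\{z\in\DD:|z-\zeta|<A(1-|z|)\}$.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:dual} (M.~Riesz; \cite[Chapters~3 and~7]{Duren}.) The bounded
  functionals on $H^p$ are the maps $\dprod{\cdot}{g}$ with $g\in H^q$, and
  the norm of such a functional is comparable to $\norm{g}_q$. Polynomials
  are dense in $H^q$.
\item\label{F:max} (Hardy--Littlewood; \cite[Theorem~II.3.1]{Garnett}.) For
  $g\in H^q$, the function $Ng(\zeta)=\sup_{\Gamma_A(\zeta)}|g|$ satisfies
  $\norm{Ng}_q\le C_{A,q}\norm{g}_q$.
\item\label{F:vitali} (Vitali; \cite[Chapter~5, \S1]{Royden}.) If almost
  every point of $\TT$ lies in arbitrarily short members of a family of arcs,
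  then for each $\varepsilon>0$ there are finitely many pairwise disjoint
  members whose union has measure greater than $1-\varepsilon$.
\end{enumerate}

\section{Representations in Hardy spaces}

\subsection{Shadows and coefficients}

Fix $A>1$ and a countable set $\Lambda\subset\DD$. The \emph{shadow} of
$\lambda\in\DD$ is
\[
  I_\lambda=\{\zeta\in\TT:\lambda\in\Gamma_A(\zeta)\}
           =\{\zeta\in\TT:|\zeta-\lambda|<A(1-|\lambda|)\}.
\]
It is a nonempty open arc, or all of $\TT$. For $0<r<1$, let $U_r$ be the
union of the shadows $I_\lambda$ with $\lambda\in\Lambda$ and $|\lambda|>r$.

\begin{definition}
  The set $\Lambda$ is \emph{non-tangentially dense almost everywhere} with
  respect to $\Gamma_A$ if $m(U_r)=1$ for all $0<r<1$.
\end{definition}

\noindent As $U_r$ decreases with $r$, this is the condition
$\lim_{r\to1}m(U_r)=1$ of \cite{Haak}. For a scalar family
$c=(c_\lambda)_{\lambda\in\Lambda}$ put
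\[
  F_c=\sum_{\lambda\in\Lambda}|c_\lambda|\,\frac{\eins_{I_\lambda}}{m(I_\lambda)},
  \qquad \norm{c}_{\CS}=\norm{F_c}_p,
  \qquad \CS=\{c:\norm{c}_{\CS}<\infty\}.
\]
Since $|c_\lambda|\le\norm{F_c}_1\le\norm{c}_{\CS}$, a Cauchy sequence in
$\CS$ converges coordinatewise, and then in norm by Fatou's lemma. By dominated
convergence, the finite truncations of $c\in\CS$ along any enumeration of
$\Lambda$ converge to $c$. Hence $\CS$ is the completion of the finitely
supported families, which is its definition in \cite{Haak}.

\subsection{The representation theorem}

The following statement is \cite[Theorem~3.4]{Haak}, supplemented by the
implication (c)$\Rightarrow$(a) and by the constant $1$ on the right of
\eqref{eq:quotient}.

\begin{theorem}\label{thm:main}
  For every $1<p<\infty$, every $A>1$ and every countable $\Lambda\subset\DD$,
  the series
  \[
    Sc=\sum_{\lambda\in\Lambda}c_\lambda k_\lambda,\qquad c\in\CS,
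  \]
  converges unconditionally in $H^p$ and defines a bounded operator
  $S:\CS\to H^p$. The following are equivalent:
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $\Lambda$ is non-tangentially dense almost everywhere with respect to
    $\Gamma_A$;
  \item $S$ is surjective;
  \item $(k_\lambda)_{\lambda\in\Lambda}$ is unconditionally representing for
    $H^p$.
  \end{enumerate}
  If they hold, then $H^p\simeq\CS/\ker S$. More precisely, with $K$ depending
  only on $A$ and $p$,
  \begin{equation}\label{eq:quotient}
    K^{-1}\norm{f}_p\le\inf\{\norm{c}_{\CS}:Sc=f\}\le\norm{f}_p,
    \qquad f\in H^p.
  \end{equation}
\end{theorem}

\begin{proof}
  \emph{Boundedness.} Let $c$ be finitely supported and $g\in H^q$. Since
  $|g(\lambda)|\le Ng$ on $I_\lambda$, \ref{F:max} gives
  \[
    |\dprod{Sc}{g}|\le\sum_\lambda|c_\lambda|\,|g(\lambda)|
    \le\int_\TT F_c\,Ng\,dm\le C_{A,q}\norm{c}_{\CS}\norm{g}_q .
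  \]
  By \ref{F:dual}, $\norm{Sc}_p\le K\norm{c}_{\CS}$. So $S$ extends boundedly
  to $\CS$, and the series converges to $Sc$ in every order because the
  truncations converge to $c$. This also proves (b)$\Rightarrow$(c) and the
  left inequality in \eqref{eq:quotient}.

  \medskip\noindent
  (a)$\Rightarrow$(b). Let $f\in H^p$ and $n\ge2$. By (a), almost every point
  of $\TT$ lies in arbitrarily short shadows of points of $\Lambda$ with
  $|\lambda|>1-1/n$. By \ref{F:vitali}, there is a finite set $\Lambda_n$ of
  such points whose shadows are pairwise disjoint and have a union $W_n$ of
  measure greater than $1-1/n$. Define
  \[
    c^{(n)}_\lambda=\int_{I_\lambda}f\,dm\quad(\lambda\in\Lambda_n),
    \qquad c^{(n)}_\lambda=0\quad(\lambda\notin\Lambda_n).
  \]
  By disjointness and H\"older's inequality,
  \begin{equation}\label{eq:holder}
    \norm{c^{(n)}}_{\CS}^p
    =\sum_{\lambda\in\Lambda_n}m(I_\lambda)
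       \Bigl|\frac1{m(I_\lambda)}\int_{I_\lambda}f\,dm\Bigr|^p
    \le\sum_{\lambda\in\Lambda_n}\int_{I_\lambda}|f|^p\,dm
    \le\norm{f}_p^p .
  \end{equation}
  For an integer $j\ge0$, $\lambda\in\Lambda_n$ and $\zeta\in I_\lambda$, we
  have $|\zeta^j-\lambda^j|\le j|\zeta-\lambda|\le jA/n$. Therefore
  \begin{equation}\label{eq:taylor}
  \begin{aligned}
    |\dprod{f-Sc^{(n)}}{z^j}|
    &=\Bigl|\int_{\TT\setminus W_n}f\,\overline\zeta^{\,j}\,dm
      +\sum_{\lambda\in\Lambda_n}\int_{I_\lambda}
         f\,\bigl(\overline\zeta^{\,j}-\overline\lambda^{\,j}\bigr)\,dm\Bigr|\\
    &\le\bigl(n^{-1/q}+jA/n\bigr)\norm{f}_p\longrightarrow0
     \qquad(n\to\infty).
  \end{aligned}
  \end{equation}
  The sequence $(Sc^{(n)})$ is bounded by \eqref{eq:holder}, so it converges
  weakly to $f$ by \eqref{eq:taylor} and \ref{F:dual}.
  Lemma~\ref{lem:iteration} gives (b) and the right inequality in
  \eqref{eq:quotient}.

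  \medskip\noindent
  (c)$\Rightarrow$(a). Assume (c), and suppose that $m(U_r)<1$ for some
  $0<r<1$. Set
  \[
    \varphi(z)=z\exp\Bigl(-\int_{U_r}\frac{\zeta+z}{\zeta-z}\,dm(\zeta)\Bigr),
    \qquad
    |\varphi(z)|=|z|\exp\Bigl(-\int_{U_r}\frac{1-|z|^2}{|\zeta-z|^2}\,dm(\zeta)\Bigr).
  \]
  Then $|\varphi|\le1$ in $\DD$, and $|\varphi|=1$ almost everywhere on
  $\TT\setminus U_r$. Let $\lambda\in\Lambda$. If $|\lambda|\le r$, then
  $|\varphi(\lambda)|\le r$. Otherwise $I_\lambda\subset U_r$, and
  $|\varphi(\lambda)|\le e^{-\delta}$ with $\delta>0$ from
  Lemma~\ref{lem:poisson}. Thus $|\varphi|\le\rho:=\max(r,e^{-\delta})<1$ on
  $\Lambda$.

  Every $f\in H^p$ has an unconditional expansion $\sum c_\lambda k_\lambda$.
  Evaluating at $0$ shows that $\sum c_\lambda$ converges in every order,
  hence absolutely. Consequently
  \[
    |\dprod{f}{\varphi^n}|
    =\Bigl|\sum_\lambda c_\lambda\overline{\varphi(\lambda)}^{\,n}\Bigr|
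    \le\rho^n\sum_\lambda|c_\lambda|,\qquad n\ge1.
  \]
  By the uniform boundedness principle there is a constant $C$ with
  $|\dprod{f}{\varphi^n}|\le C\rho^n\norm{f}_p$ for all $f$ and $n$. Taking
  $f=\varphi^n$ gives
  \[
    0<1-m(U_r)\le\int_\TT|\varphi|^{2n}\,dm\le C\rho^n\longrightarrow0,
  \]
  a contradiction.
\end{proof}

\begin{remark}
  The constant $1$ in \eqref{eq:quotient} cannot be lowered for any $\Lambda$.
  Indeed, $Sc=1$ forces
  $1=\sum c_\lambda\le\sum|c_\lambda|=\norm{F_c}_1\le\norm{c}_{\CS}$, the first
  equality coming from evaluation at $0$.

  Vitali's theorem is needed only for this constant. Without it, take for
  large $n$ any finite family of shadows with $|\lambda|>1-1/n$ whose union
  $W_n$ has measure greater than $1-1/n$, and discard redundant ones. No point
  then lies in three of them, since among three short arcs through a point,
  two cover the third. Partition $W_n$ into measurable sets
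  $E_\lambda\subset I_\lambda$ and put $c^{(n)}_\lambda=\int_{E_\lambda}f\,dm$.
  The bound in \eqref{eq:taylor} is unchanged, and the one in
  \eqref{eq:holder} acquires a factor $2^{p-1}$, which does not affect
  surjectivity.
\end{remark}

\begin{remark}
  Condition (c) does not involve $A$, and (a) does not involve $p$. So none of
  the three conditions depends on either parameter. The word
  ``unconditionally'' cannot be omitted from (c): Batenev
  \cite[Corollary~2.4]{Batenev} has representing systems for which $\Lambda$
  lies in a compact subset of $\DD$.
\end{remark}

\subsection{A spiral with zero density}

The upper density in the question of Baranov--Batenev is
\[
  D^+(\Lambda)=\limsup_{r\to1}\,(1-r)\,\#\{\lambda\in\Lambda:|\lambda|<r\}.
\]
The example with $D^+(\Lambda)=0$ in \cite[Corollary~3.7]{Haak} is random. One
can instead wind the points around the disc, as in the spiral
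$(1-1/n)e^{i\log n}$ of \cite[Section~3]{Batenev}, which has positive density.

\begin{coro}
  Let $0<r_1<r_2<\cdots$ tend to $1$, with $\sum_n(1-r_n)=\infty$, and put
  \[
    \lambda_n=r_ne^{i\theta_n},\qquad \theta_n=\sum_{j<n}(1-r_j).
  \]
  Then $(k_{\lambda_n})$ is unconditionally representing for every $H^p$,
  $1<p<\infty$. For $1-r_n=1/((n+1)\log(n+1))$, the set
  $\Lambda=\{\lambda_n\}$ has $D^+(\Lambda)=0$.
\end{coro}

\begin{proof}
  Let $\zeta\in\TT$. As $\theta_n\uparrow\infty$, infinitely many of the
  intervals $[\theta_n,\theta_{n+1})$ contain an argument of $\zeta$. For
  these $n$,
  \[
    |\zeta-\lambda_n|\le(\theta_{n+1}-\theta_n)+(1-r_n)=2(1-r_n).
  \]
  So condition (a) of Theorem~\ref{thm:main} holds with $A=3$. If
  $r_n<r\le r_{n+1}$, then $(1-r)\,\#\{j:r_j<r\}\le n(1-r_n)$, which tends to
  $0$ for the stated radii.
\end{proof}

\appendix

\section{A Poisson kernel estimate}

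For completeness we prove the classical lower bound for the harmonic measure
of a shadow.

\begin{lemma}\label{lem:poisson}
  Let $a=\min(A-1,1)$ and $\delta=a/(\pi A^2)$. Then
  \[
    \int_{I_\lambda}\frac{1-|\lambda|^2}{|\zeta-\lambda|^2}\,dm(\zeta)\ge\delta,
    \qquad\lambda\in\DD.
  \]
\end{lemma}

\begin{proof}
  Write $\lambda=(1-h)e^{is}$ with $0<h\le1$. Since
  $|e^{it}-\lambda|\le|t-s|+h$, the shadow contains $e^{it}$ whenever
  $|t-s|<ah$. Hence $m(I_\lambda)\ge ah/\pi$. On $I_\lambda$ the integrand is
  at least $h/(Ah)^2$, and the product of these two bounds is $\delta$.
\end{proof}

\end{document}
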